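\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{Online Metric Matching with a Single Sample:\\ The Plane, and Tight Bounds Beyond Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online metric matching, $n$ requests arrive one at a time and are irrevocably assigned to $n$ known servers, with the aim of minimizing the total distance. We consider adversarial servers and independent requests with different distributions, given one sample from each distribution. For $\sigma$-smooth distributions on $[0,1]^d$, Li, Vitercik, and Yang obtained a competitive ratio independent of $n$ when $d\neq2$, and left the plane open.

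We give an $O(\log^2(2/\sigma))$-competitive algorithm for the plane. For $d\ne2$ we determine the optimal ratio as a function of $\sigma$ and $d$: it is $\Theta(\sqrt{1+\log(1/\sigma)/d})$. Without smoothness, we obtain the optimal ratio $\Theta(\sqrt{\log n})$ in Euclidean spaces of every dimension, and $O(\log n)$ in every metric space. These algorithms know which sample belongs to which request. In the plane this knowledge is necessary: without it, the optimal ratio for small constant $\sigma$ is $\Theta(\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

An instance of online metric matching consists of $n$ servers and $n$ requests in a metric space. The servers are known from the start. Each request must be given a free server on arrival, and pays its distance to that server. The total payment is compared with the cheapest perfect matching in hindsight.

For adversarial requests, the best known competitive ratios are $O(\log^2 n)$ in general metrics~\cite{BBGN14} and $O(\log n)$ in Euclidean spaces of fixed dimension~\cite{GL12}. The known lower bounds are $\Omega(\log n)$ in general~\cite{MNP06} and $\Omega(\sqrt{\log n})$ on the line~\cite{PS23}. For i.i.d.\ requests, a model introduced in~\cite{GGPW19}, three recent papers give constant ratios in every metric space~\cite{BGJ26,FK26,FMV26}. By the reductions of~\cite{Har26,FMV26}, the distribution need not even be known.

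Much less is known when the requests are independent but have different distributions. Li, Vitercik, and Yang~\cite{LVY26} studied this model on $[0,1]^d$. They assume that the distributions are \emph{$\sigma$-smooth}, meaning that their densities are at most $1/\sigma$, and that one sample from each is available. Their ratios are $O(\sigma^{-1})$ for $d=1$, $O(\sigma^{-1/2}\log^2n)$ for $d=2$, and $O(d^{3/2}\sigma^{-1/d})$ for $d\ge3$. They single out $d=2$ as an open problem: there, nothing better than the adversarial $O(\log n)$ was known. This paper resolves the planar case, and then asks how much smoothness is needed at all.

\subsection{Our Results}

We call the samples \emph{labeled} if the algorithm is told which sample was drawn from the distribution of which request, as is usual for single-sample prophet inequalities~\cite{RWW20}. Otherwise they are \emph{unlabeled}. The algorithms of~\cite{LVY26} work with unlabeled samples. None of our algorithms is given $\sigma$.

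\paragraph{Main result.}
With labeled samples, we obtain a ratio independent of $n$ in every dimension (Theorem~\ref{thm:main}). It is $O(\log^2(2/\sigma))$ for $d=2$ and $O(\sqrt{1+\log(1/\sigma)/d})$ for $d\neq2$, with absolute constants. For arbitrary independent requests, the ratio is $O(\sqrt{\log n})$ in every Euclidean space and $O(\log n)$ in every metric space. The bound for $d\ne2$ and the bound $O(\sqrt{\log n})$ are optimal, even for algorithms that know the distributions (Theorem~\ref{thm:hard-known}).

\paragraph{Unlabeled samples.}
In the exact model of~\cite{LVY26}, a constant ratio in the plane is impossible. Every algorithm has ratio $\Omega(\sqrt{\log n})$ already for $\sigma=1/256$ (Theorem~\ref{thm:hard-unlabeled}). We match this bound, and for fixed $d\ne2$ we reduce the dependence on $1/\sigma$ from polynomial to logarithmic (Theorem~\ref{thm:unlabeled}). Table~\ref{tab} summarizes the results.

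\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Space} & \textbf{Requests} & \textbf{Prior work} & \textbf{Our ratio} & \textbf{Lower bound}\\
\midrule
\multicolumn{5}{@{}l}{\emph{Labeled samples}}\\
$[0,1]^2$ & smooth & $O(\log n)$ \cite{GL12} & $O(L^2)$ & $\Omega(\sqrt L)$\\
$[0,1]$ & smooth & $O(1/\sigma)$ \cite{LVY26} & $O(\sqrt L)$ & matching\\
$[0,1]^d$, $d\ge3$ & smooth & $O(d^{3/2}\sigma^{-1/d})$ \cite{LVY26} & $O(\sqrt{1+L/d})$ & matching\\
$\R^d$ & arbitrary & $O_d(\log n)$ \cite{GL12} & $O(\sqrt{\log n})$ & matching \cite{PS23}\\
General & arbitrary & $O(\log^2n)$ \cite{BBGN14} & $O(\log n)$ & $\Omega(\sqrt{\log n})$ \cite{PS23}\\
\midrule
\multicolumn{5}{@{}l}{\emph{Unlabeled samples, constant $\sigma\le1/256$}}\\
$[0,1]^2$ & smooth & $O(\log n)$ \cite{GL12} & $O(\sqrt{\log n})$ & matching\\
\bottomrule
\end{tabular}
\caption{Independent, non-identical requests and adversarial servers. Here $L=\log(2/\sigma)$.}
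\label{tab}
\end{table}

\paragraph{Discussion.}
The constant ratios for i.i.d.\ requests therefore extend neither to all independent requests nor, without labeled samples, to smooth requests in the plane. Two gaps remain in our bounds. In the plane, the exponent of $\log(2/\sigma)$ lies between $1/2$ and $2$. In general metrics, the exponent of $\log n$ lies between $1/2$ and $1$.

\subsection{Technical Overview}

We treat the samples as the servers. Each request then forms a pair with its own sample, and the two points of a pair are exchangeable.

Our first algorithm routes each pair through a hierarchy of hubs that is built online. Every edge keeps a stock of servers, borrowed from the nearby samples whose requests come last. With this stock, $N$ traversals in random directions cost only as much as $O(\sqrt N)$ traversals. The total cost is essentially $\sum_jP_j$, where $P_j$ measures the random imbalance at the $j$-th length scale. We show that in Euclidean space the optimum is $\Omega((\sum_jP_j^2)^{1/2})$, with no dependence on the dimension. The ratio is thus the square root of the number of scales that matter. This number is always $O(\log n)$, and it is $O(1+L/d)$ for smooth requests when $d\neq2$.

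In the plane, all $\Theta(\log n)$ scales matter even for uniform requests. The optimum is smaller than their sum because the flows of different scales partly cancel. To benefit from this cancellation, an algorithm must correct many scales at the same moment. Our second algorithm uses the labels to measure the imbalance created so far, and removes it by redirecting future requests. The difficulty is that different regions stop receiving requests at different times. A dyadic schedule in time corrects each region before this happens, and smoothness makes the cost of the fine levels of the schedule decay geometrically.

\subsection{Related Work}

\paragraph{Stochastic online matching.}
The reduction from adversarial to sampled servers is due to Yang and Yu~\cite{YY26}, and to~\cite{LVY26} for non-identical distributions. Our planar algorithm calls the Random-Subtree algorithm of Gupta and Lewi~\cite{GL12}, through the cost bound proved for it in~\cite{LVY26}. Keeping a reserve of servers at every scale goes back to Kanoria's hierarchical algorithms for uniform arrivals~\cite{Kan25}. Viewing a sample and a request as a randomly ordered pair is standard in prophet inequalities~\cite{RWW20}. Fan and Kang~\cite{FK26} use random signs and separated test functions to bound the optimum from below for i.i.d.\ requests. Theorem~\ref{thm:hard-known} is a smoothed version of the instance of Peserico and Scquizzato~\cite{PS23}, and Theorem~\ref{thm:hard-unlabeled} borrows its structure of rounds.

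\paragraph{Offline random matching.}
Ajtai, Koml\'os, and Tusn\'ady~\cite{AKT84} showed that matching uniform points in the square costs $\Theta(\sqrt{n\log n})$; see also~\cite{Tal21}. Our lower bound on the optimum extends their multiscale test function to arbitrary independent points in any dimension. Lipschitz truncation and $L^2$ bounds on flows are used for this problem in~\cite{AST19}.

\section{Preliminaries}

Let $(\mathcal X,\dist)$ be a metric space with servers $S=(s_1,\dots,s_n)$ and requests $R=(r_1,\dots,r_n)$, where $n\ge2$. The requests $r_t\sim\D_t$ are independent, and $\D=\prod_t\D_t$. Write $\opt(S,\D)$ for the expected cost of an optimal matching, which we assume to be finite. An algorithm is \emph{$\alpha$-competitive} if its expected cost is at most $\alpha\,\opt(S,\D)$ for all admissible $S$ and $\D$. Logarithms are in base $2$, and $L:=\log(2/\sigma)$. The notation $\lesssim$ hides an absolute constant.

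We allow an algorithm to move free servers, paying the distance moved. By the triangle inequality, the matching it outputs costs no more than it pays.

\subsection{Samples as Servers}

As in~\cite{YY26,LVY26}, we first move the servers onto the samples along an optimal matching. This costs $\opt(S,\D)$ in expectation. Let $\opt_*$ be the expected cost of optimally matching the samples to the requests. The triangle inequality gives $\opt_*\le2\,\opt(S,\D)$. Hence, for $\alpha\ge1$, an algorithm is $O(\alpha)$-competitive if it pays $O(\alpha)\opt_*$ from this point on. Until Section~\ref{sec:hard}, \emph{we assume that $s_t\sim\D_t$, independently of each other and of $R$}. With labeled samples, the algorithm knows the index $t$ of each $s_t$.

We identify $S$ and $R$ with their counting measures and put $X:=R-S$. For a signed measure $Y$ of total mass zero, let $\|Y\|$ be the supremum of $\int f\,dY$ over $1$-Lipschitz $f$. By duality, this is the cost of transporting $Y^+$ to $Y^-$. In particular, $\opt_*=\E\|X\|$.

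Use a fair coin to name the two points $s_t,r_t$ as $a_t,b_t$. Conditionally on all the pairs $(a_t,b_t)$,
\[
X=\sum_t\eps_t(\delta_{a_t}-\delta_{b_t})
\]
with independent uniform signs $\eps_t$. We write $\E_\eps$ for this conditional expectation. Let $D_t:=\dist(a_t,b_t)$ and $D:=\max_tD_t$. Jensen's inequality gives $D\le\E_\eps\|X\|$.

We also use the standard doubling combination of online algorithms~\cite{FRR94}.

\begin{lemma}\label{lem:combine}
For any two online algorithms, there is a third whose cost is always at most a constant times the smaller of their costs.
\end{lemma}
\begin{proof}
Simulate both. Let $c_1(t),c_2(t)$ be their matching costs on the first $t$ requests, and let $m(t)$ be the minimum. Follow one of them, and switch just before serving $r_t$ if its cost $c_i(t)$ exceeds $2m(t)$. Both have matched their used servers to the same $t-1$ requests. So moving from one set of free servers to the other costs at most $c_1(t-1)+c_2(t-1)\le3m(t)$. A stretch without switches that ends at step $t$ costs at most $2m(t)$. Since $m$ at least doubles from one switch to the next, the total is $O(m(n))$.
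\end{proof}

\subsection{Shifted Dyadic Grids}

Translate $[0,1]^d$ by a uniform $z\in[0,1]^d$, so that it lies in the \emph{root} $[0,2]^d$. A dyadic subcube $Q$ of the root has \emph{depth} $i\ge-1$ if its side is $\ell_Q=2^{-i}$. We write $|Q|$ for its volume and $U_Q$ for the uniform distribution on it. A segment of length $\lambda$ is cut at depth $i$ with probability at most $d\lambda2^i$. Applying this to the edges of an optimal matching gives, for every $i$,
\begin{equation}\label{eq:shift}
\E_z\sum_{Q\text{ of depth }i}\ell_Q|X(Q)|\le2d\,\|X\|.
\end{equation}

Lemma~3.2 of~\cite{LVY26} bounds the expected cost of the Random-Subtree algorithm (RS) on a $\Delta$-ary $\alpha$-hierarchically well-separated tree with $\alpha\ge2$. If the harmonic number $H_\Delta$ is less than $\alpha$, it shows that for every fixed input the cost is at most
\[
\frac{3H_\Delta}{1-H_\Delta/\alpha}\sum_{v\neq\text{root}}(\text{length of the edge above }v)\cdot(\text{requests below $v$}-\text{servers below }v)^+.
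\]
Choose a power of two $\alpha$ with $H_{\alpha^d}<\alpha$; for $d=2$ one can take $\alpha=4$. Use the tree of dyadic cubes whose sides decrease by the factor $\alpha$, down to side at most $n^{-2}$. We obtain the following.

\begin{lemma}\label{lem:rs}
For all fixed $S$ and $R'$ in the root, RS has expected Euclidean cost
$O_d\big(1/n+\sum_Q\ell_Q|R'(Q)-S(Q)|\big)$, where the sum is over all dyadic cubes. RS does not use labels.
\end{lemma}

\begin{fact}\label{fact:flow}
Let $Q'\subseteq Q$ be axis-parallel squares in the plane with $\ell_{Q'}\ge\ell_Q/16$. There is a vector field $v$ supported on $Q$ such that $|v|\lesssim1/\ell_Q$ and $\int f\,d(U_{Q'}-U_Q)=\int\nabla f\cdot v$ for all Lipschitz $f$.
\end{fact}
\begin{proof}
Shrink $Q$ linearly onto $Q'$ in unit time, and let $v$ be the time integral of density times velocity. The density is at most $1/|Q'|$ and the speed is at most $\sqrt2\,\ell_Q$.
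\end{proof}

\section{Hub-Routing Algorithm}\label{sec:hub}

This section applies to every metric space. Let $\ell_j:=100^j$ for $j\in\mathbb Z$. Pair $t$ is \emph{long at level $j$} if $D_t>10\ell_j$, and \emph{short} otherwise. Let $w_j(c)$ be the number of pairs that are long at level $j$ and have an endpoint within $2\ell_j$ of the point $c$. Define
\[
P_j:=\max_{\mathcal C}\ \ell_j\sum_{c\in\mathcal C}\sqrt{w_j(c)},
\]
where $\mathcal C$ ranges over finite sets of points at pairwise distances at least $50\ell_j$. Note that $P_j\le2n\ell_j$, and that $P_j=0$ when $\ell_j\ge D$.

\begin{theorem}\label{thm:hub}
There is an algorithm, using labeled samples, with $\E_\eps[\mathrm{cost}]\lesssim D+\sum_jP_j$.
\end{theorem}

The algorithm first chooses a path for each pair, and then avoids paying for most of it.

\begin{definition}
A \emph{routing} builds, online, a multigraph whose vertices are located at points of $\mathcal X$. Each edge $e$ has an orientation and a level $j$, and has length at most $100\ell_e$, where $\ell_e:=\ell_j$. A point is \emph{near} $e$ if it is within $102\ell_e$ of both ends of $e$. At step $t$ the routing outputs a simple path from $s_t$ to $r_t$. This path has at most two edges of each level, and $s_t$ is near every edge that it traverses forward.
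\end{definition}

Let $N(e)$ be the number of paths that use $e$. Let $M_t(e)$ be the number of forward minus backward traversals of $e$ in the first $t$ steps, and put $M(e):=\max_t|M_t(e)|$.

\begin{lemma}\label{lem:loans}
Given a routing and labeled samples, one can match online at cost $O(\sum_e\ell_eM(e))$.
\end{lemma}

\begin{lemma}\label{lem:hubs}
There is a routing whose graph and undirected paths depend only on the pairs $(a_t,b_t)$, and which satisfies $\sum_e\ell_e\sqrt{N(e)}\lesssim D+\sum_jP_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hub}]
Use the routing of Lemma~\ref{lem:hubs}. Given the pairs, $M_t(e)$ is a simple random walk with $N(e)$ steps. Doob's inequality gives $\E_\eps M(e)\le2\sqrt{N(e)}$. Now apply Lemma~\ref{lem:loans}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:loans}}

\paragraph{The algorithm.}
Before step $t$, each sample $s_i$ with $i\ge t$ is either \emph{at home}, meaning that a free server stands there, or \emph{lent} to an edge. Each edge holds a \emph{stock} of free servers, placed at its two ends, with one server for each sample lent to it. A loan of $s_i$ is \emph{returned} by moving any server of that stock to $s_i$.

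At step $t$, if $s_t$ is lent, its loan \emph{expires} and is returned. We then carry the server at $s_t$ along the path to $r_t$. A \emph{candidate} for an edge $e$ of level $j$ is an index $i>t$ such that $s_i$ is near $e$ and is not lent to an edge of level at least $j$. To cross $e$ from $u$ to $v$, apply the first rule that is possible.
\begin{enumerate}
\item If $e$ has stock at $v$, leave the carried server in the stock at $u$ and continue with a server from $v$. This is free.
\item If $e$ has a candidate, take the largest one, $i$. If $s_i$ is lent to an edge of lower level, \emph{recall} and return that loan. Lend $s_i$ to $e$, move its server to $v$, and apply rule 1.
\item Move the carried server from $u$ to $v$. This is a \emph{paid crossing}.
\end{enumerate}
A loan to $e$ with its return costs $O(\ell_e)$, and so does a paid crossing of $e$.

\paragraph{Loans.}
A sample lent to level at least $j$ stays lent to such a level until its own step. So the set of candidates for $e$ only shrinks. It is empty after a paid crossing of $e$. It is also empty once a loan to $e$ has expired, because that loan took the largest candidate. Thus all loans to $e$ precede both events.

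Let $b(e)$ be the number of loans to $e$, and let $c(e)$ be the number of them that are recalled. Consider the last loan placed at the head of $e$, say at step $t$. Right after that crossing, the stock at the head is empty. Hence the number of loans placed at the head equals $M_t(e)$ plus the number of servers recalled from the head so far. The same holds at the tail with $-M_t(e)$. Therefore $b(e)\le2M(e)+c(e)$. Each recall is caused by a distinct loan of higher level, so $\sum_e\ell_ec(e)\le\frac1{100}\sum_e\ell_eb(e)$. It follows that $\sum_e\ell_eb(e)\lesssim\sum_e\ell_eM(e)$.

\paragraph{Paid crossings.}
Suppose the first paid crossing of $e$ is at step $t_0$, and let $F(e)$ count the later forward traversals of $e$. There are at most $F(e)+2M(e)$ later backward traversals, and $M(e)\ge1$. So $e$ has at most $2F(e)+3M(e)$ paid crossings.

If path $i>t_0$ traverses $e$ forward, then $s_i$ is near $e$ but was not a candidate at step $t_0$. So the last loan of $s_i$ has level at least that of $e$. Charge $\ell_e$ to this loan. Path $i$ has at most two edges per level, so a loan of level $j$ is charged at most $3\ell_j$. Hence $\sum_e\ell_eF(e)\le3\sum_e\ell_eb(e)$, which completes the proof.\qed

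\subsection{Proof of Lemma~\ref{lem:hubs}}

\paragraph{The routing.}
The vertices are called \emph{hubs}, and each has a level. The \emph{load} $N(u)$ of a hub is the number of endpoints that have visited it so far. With $\Lambda:=10^6$, a level-$j$ hub $u$ is \emph{crowded} if
\[
\sum_v\sqrt{N(v)}\ge\Lambda\sqrt{N(u)},
\]
where $v$ ranges over the level-$j$ hubs within $14\ell_j$ of $u$.

A pair with $D_t=0$ gets the empty path. Any other pair enters at the highest level $j$ with $\ell_j\le D_t/n$, where each endpoint creates and visits a private hub at its own location. Suppose the endpoints have just visited the level-$j$ hubs $u$ and $u'$. Apply the first rule that is possible, treating $a_t$ before $b_t$.
\begin{enumerate}
\item If $u=u'$, the path is complete.
\item If the pair is short and one of the hubs, say $u$, is not crowded, complete the path with the \emph{link} $(u,u')$ owned by $u$. This is an edge of level $j$, created on first use.
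\item Both endpoints \emph{ascend} to level $j+1$, as follows.
\end{enumerate}
The \emph{type} of an ascending endpoint is long or short, according to its pair. If it is the $i$-th endpoint of its type to ascend from $u$, its \emph{rank} is $m=\lfloor\log i\rfloor$. The endpoints ascending from $u$ with a given type and rank $m$ form a \emph{bundle}, of size at most $2^m$. A bundle uses its own level-$j$ edge, oriented from $u$ to a \emph{parent}. The parent is chosen on first use, as any level-$(j+1)$ hub within $\ell_{j+1}$ of $u$ that is tagged with this type and rank. If there is none, $u$ \emph{founds} one at its own location.

By induction, an endpoint is within $2\ell_j$ of its level-$j$ hub. So links have length at most $14\ell_j$, and the conditions on a routing hold. We check below that every path is finite.

\paragraph{Reduction to loads.}
Let $\Phi_j:=\ell_j\sum_u\sqrt{N(u)}$, summing the final loads of the level-$j$ hubs. A bundle of rank $m$ at $u$ exists only if $N(u)\ge2^m$. Therefore
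\begin{equation}\label{eq:bundles}
\sum_{\text{bundles at }u}2^{m/2}\le7\sqrt{N(u)}.
\end{equation}
When $u$ last used a link that it owns, it was not crowded, and each of its links $(u,u')$ had been used at most $N(u')$ times. So these links have $\sum_e\sqrt{N(e)}\le\Lambda\sqrt{N(u)}$. Altogether, $\sum_e\ell_e\sqrt{N(e)}\lesssim\sum_j\Phi_j$.

\paragraph{A recurrence.}
A hub of rank $m$ that is the parent of $g$ bundles has
$\sqrt{N}\le\sqrt{g2^m}\le2^{m/2}(g/2800+700)$.
Let $E_j$ be the contribution of private hubs to $\Phi_j$. By~\eqref{eq:bundles},
\[
\Phi_{j+1}\le E_{j+1}+\tfrac14\Phi_j+7\cdot10^4\,\ell_j\sum_v2^{m(v)/2},
\]
where $v$ ranges over the tagged hubs of level $j+1$ and $m(v)$ is the rank of $v$.

Fix a type. Its hubs of equal rank are more than $100\ell_j$ apart. Scan its hubs by decreasing rank, and select a hub if it is more than $50\ell_j$ from all those already selected. A selected hub blocks at most one hub of each smaller rank, and none of its own rank. So the selected hubs carry at least a $1/3.5$ fraction of $\sum_v2^{m(v)/2}$ for this type.

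The founder of a long hub $v$ has been visited by $2^{m(v)}$ endpoints of long pairs, all distinct pairs. Thus $w_j(v)\ge2^{m(v)}$, and the long hubs have $\ell_j\sum_v2^{m(v)/2}\le3.5P_j$.

The founder of a short hub $v$ was crowded at a time when its load was at least $2^{m(v)}$. So the level-$j$ hubs within $14\ell_j$ of $v$ have $\sum\sqrt N\ge\Lambda2^{m(v)/2}$. These neighborhoods are disjoint for the selected hubs. Hence the short hubs have $\ell_j\sum_v2^{m(v)/2}\le3.5\,\Phi_j/\Lambda$. We conclude that
\[
\Phi_{j+1}\le\tfrac12\Phi_j+E_{j+1}+O(P_j).
\]
This holds for every prefix of the input. Once $\ell_j\ge D$, it shows that $\Phi_j$ halves at each level, whereas a nonempty level has $\Phi_j\ge\ell_j$. So every path is finite. Finally, $\sum_jE_j\le2\sum_tD_t/n\le2D$, and summing the recurrence proves the lemma.\qed

\section{Redirection Algorithm}\label{sec:plane}

In this section the distributions are $\sigma$-smooth on $[0,1]^2$, and a \emph{square} is a dyadic square of the shifted grid. Let $\mu:=\sum_t\D_t$ and
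\[
q_i:=\sum_{Q\text{ of depth }i}\sqrt{|Q|\mu(Q)}.
\]
By the Cauchy--Schwarz inequality, $q_i$ is nonincreasing in $i$ and at most $2\sqrt n$. Since $\mu(Q)\le n|Q|/\sigma$, we also have $q_i\ge\sqrt{\sigma n}$. Define
\[
\calI:=\Big\{i:\ \frac8{\sqrt{\sigma n}}\le2^{-i}\le10^{-4}\sqrt\sigma\Big\},
\qquad
\Gamma:=\opt_*+\sup_z\Big(\sum_{i\in\calI}q_i^2\Big)^{1/2}.
\]
Lemma~\ref{lem:smooth} will show that $\Gamma\lesssim\opt_*$. Put $k:=\log n$ and $K:=2^{\lceil\sqrt k\rceil}$.

\begin{theorem}\label{thm:plane}
There is an algorithm, using labeled samples, whose expected cost is $O(L^2\Gamma)$ whenever $n$ exceeds an absolute constant and $\sigma\ge K^{-1/10}$.
\end{theorem}

We assume these two conditions throughout the section, and fix the shift $z$ except when using~\eqref{eq:shift}. A \emph{tile} is a square of the depth $i_1$ defined by $K^5/\sqrt n\le2^{-i_1}<2K^5/\sqrt n$. We have $i_0:=\min\calI=O(L)$, $i_1\in\calI$, and $i_1-i_0=\Theta(k)$. Hence
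\begin{equation}\label{eq:gamma}
\Gamma\gtrsim\sqrt k\,q_{i_1}\ge\sqrt{\sigma nk}.
\end{equation}

\paragraph{The algorithm.}
Split the indices into $K$ consecutive \emph{batches} of size at most $2n/K$. \emph{Time $\theta$} is the end of batch $\theta$. For a set $I$ of batches, $X_I$ and $\mu_I$ denote the parts of $X$ and $\mu$ that come from indices in $I$.

A tile is \emph{rich} at time $\theta$ if it contains at least $K^9$ samples from batches after $\theta$. A square of depth at most $i_1$ is \emph{alive} at time $\theta$ if, in it and in each of its ancestors, at least a $1/K$ fraction of the tiles are rich. Let $\tau(Q)<K$ be the last time at which $Q$ is alive, or $0$ if there is none. When $\tau(Q)\ge1$, let $\nu_Q$ be the uniform distribution on the tiles of $Q$ that are rich at time $\tau(Q)$.

For a point $x$, let $\pi_\theta(x):=\nu_Q$, where $Q$ is the smallest square that contains $x$ and is alive at time $\theta$. If the root is not alive, let $\pi_\theta(x):=U_{\rm root}$. Extend $\pi_\theta$ linearly to signed measures. When the root is not alive, $\pi_\theta X_I=0$ for every $I$; in particular $\pi_KX_I=0$.

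We use the binary schedule of a Fenwick tree~\cite{Fen94}. For $1\le\theta<K$, let $2^a$ be the largest power of two dividing $\theta$. Put $\theta^\pm:=\theta\pm2^a$ and $I_\theta:=(\theta^-,\theta]$. At time $\theta$, the labels allow us to compute
\[
Y_\theta:=\pi_\theta X_{I_\theta}-\pi_{\theta^+}X_{I_\theta}.
\]
This measure has mass zero, is uniform within tiles, and is supported on tiles that are rich at time $\theta$. Round it from the root downward to integers on the tiles, so that the mass of every square of depth at most $i_1$ is rounded up or down. Find a cheapest integral transport from the positive to the negative part, measuring distances between tile centers. Each unit sent from tile $A$ to tile $A'$ places an \emph{order} at $A$.

A request that arrives in a tile with a pending order consumes that order, and is translated to the same position in the target tile. Other requests stay where they are. The resulting sequence $R'$ is given to RS, whose choices we follow.

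\paragraph{Two observations.}
Batch $\beta$ lies in $I_\theta$ exactly for $\theta=\beta,\beta^+,(\beta^+)^+,\dots$, a sequence that we stop on reaching $K$. So the sum of the $Y_\theta$ telescopes:
\begin{equation}\label{eq:Z}
Z:=X-\sum_\theta Y_\theta=\sum_{\beta=1}^K(X_\beta-\pi_\beta X_\beta).
\end{equation}
Also, the set of squares alive at time $\theta$, and their values of $\tau(Q)$ and $\nu_Q$, depend only on samples from later batches. They are therefore independent of batches $1,\dots,\theta$.

The analysis rests on two lemmas. Let $m_*:=\sum_{\text{tiles }A}\mu_{>\tau(A)+1}(A)$, where the subscript denotes the batches after $\tau(A)+1$.

\begin{lemma}\label{lem:orders}
With probability at least $1-n^{-2}$, all orders are consumed. Moreover, $\E m_*\lesssim\sigma n/\sqrt K$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
$\E\sum_\theta\|Y_\theta\|\lesssim L^2\Gamma$.
\end{lemma}

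\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Every matching costs $O(n)$, so we may ignore the event that some order is not consumed. We bound the translations and the terms of Lemma~\ref{lem:rs}.

\emph{Translations.} A $1$-Lipschitz function on the tile centers agrees with the tile averages of some $O(1)$-Lipschitz function: extend it, and add a correcting bump in each tile. So transporting $Y_\theta$ between centers costs $O(\|Y_\theta\|)$. Rounding changes the mass of each square by less than one. This affects both the transport and the sum in Lemma~\ref{lem:rs} over depths $i\le i_1$ by $O(2^{i_1})$ for each $\theta$. The total effect is $O(K2^{i_1})\lesssim\sqrt{\sigma n}$. By Lemma~\ref{lem:transfer}, the translations cost $O(L^2\Gamma)$.

\emph{Depths $i\le i_1$.} Up to rounding, $R'-S$ agrees with $Z$ on these squares. If the tile of $x$ is alive at time $\beta$, then $\delta_x-\pi_\beta(x)$ vanishes on all of them. Otherwise, the squares of its values at a given depth sum to at most $2$. In~\eqref{eq:Z}, the terms of the pairs in one batch are independent and centered, given the later batches. So the terms of all pairs are orthogonal, and
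\[
\sum_{Q\text{ of depth }i}\E Z(Q)^2\le4\,\E\sum_A\mu_{>\tau(A)}(A)\lesssim\E m_*+\frac n{K\sigma}\lesssim\frac{\sigma n}{\sqrt K}.
\]
By Cauchy--Schwarz, these $O(k)$ depths contribute $O(k\sqrt{\sigma n}K^{-1/4})\lesssim\Gamma$.

\emph{Depths $i>i_1$.} Each translation has length at least $2^{-i_1}$ and changes the sum over these depths by $O(2^{-i_1})$. So we may replace $R'-S$ by $X$. Since $\E|X(Q)|\le\sqrt{2\mu(Q)}$, depth $i$ contributes $O(\min\{q_{i_1},n2^{-i}\})$. Only $O(\log K+L)=O(\sqrt k)$ of these depths have $2^{-i}>\sqrt{\sigma/n}$. The total is $O(\sqrt k\,q_{i_1})\lesssim\Gamma$ by~\eqref{eq:gamma}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:orders}}

Let $\calG$ be the event that the following hold for all times $\theta$, tiles $A$, and squares $Q$ of depth at most $i_1$.
\begin{enumerate}
\item If $\mu_{>\theta}(A)\ge2K^9$, then $A$ is rich at time $\theta$.
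\item If $A$ is rich at time $\theta$, then at least $K^9/4$ requests arrive in $A$ after time $\theta$.
\item $|X_{I_\theta}(Q)|\le K\sqrt{n|Q|}$.
\end{enumerate}
There are $O(nK)$ conditions, and each fails with probability $e^{-\Omega(K)}$. For the first two, use Chernoff bounds, distinguishing in the second whether $\mu_{>\theta}(A)\ge K^9/2$. For the third, use Bernstein's inequality with variance at most $2n|Q|/\sigma$. So $\Pr[\calG]\ge1-n^{-2}$. Assume that $\calG$ holds.

In $\pi_\theta X_{I_\theta}$ and $\pi_{\theta^+}X_{I_\theta}$, the coefficient of $\nu_Q$ is the $X_{I_\theta}$-mass of the tile $Q$ or of some children of $Q$. It is therefore $O(K\sqrt{n|Q|})$. Since $\nu_Q(A)\le K|A|/|Q|$, summing over $Q\supseteq A$ gives $|Y_\theta(A)|\lesssim K^2\sqrt{n|A|}\lesssim K^7$. Thus $A$ receives $O(K^8)$ orders in total, all at times when it is rich. By the second condition, all are consumed.

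Next consider a tile $A$ that is not rich at time $\tau(A)+1$. It contributes at most $2K^9$ to $m_*$, and there are at most $4n/K^{10}$ tiles. If instead $A$ is rich at that time, then some ancestor $Q$ has too few rich tiles. So $A$ is among the tiles that are still rich at the first time when $Q$ has too few, and these cover area less than $|Q|/K$. Summing over $Q$, such tiles $A$ have total area $O(k/K)$ and $\mu$-mass $O(kn/(K\sigma))$. Hence $m_*\lesssim kn/(K\sigma)\lesssim\sigma n/\sqrt K$ on $\calG$. Outside $\calG$, use $m_*\le n$.\qed

\subsection{Proof of Lemma~\ref{lem:transfer}}

\paragraph{One time step.}
Let $\calR_\theta:=\{Q:\theta\le\tau(Q)<\theta^+\}$. The squares of $\calR_\theta$ that contain a point $x$ have consecutive depths. The difference $\pi_\theta(x)-\pi_{\theta^+}(x)$ is the sum of the following terms, \emph{attached} to these squares $Q$:
\begin{enumerate}
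\item[(a)] $U_{Q'}-U_Q$, if the child $Q'$ of $Q$ containing $x$ is in $\calR_\theta$;
\item[(b)] $\nu_Q-U_Q$, if $Q$ is the smallest of them;
\item[(c)] $U_Q-\pi_{\theta^+}(x)$, if $Q$ is the largest of them.
\end{enumerate}
Each term has mass zero and is supported in the parent of $Q$, or in $Q$ if $Q$ is the root. Integrating against $X_{I_\theta}$ decomposes $Y_\theta$.

Condition on the batches after $\theta$, and let $\calR'\subseteq\calR_\theta$. We claim that the part of $Y_\theta$ attached to $\calR'$ has expected norm
\begin{equation}\label{eq:onestep}
\lesssim\int\sqrt{\mathcal E_\theta(y)}\,dy,
\qquad\text{where}\quad
\mathcal E_\theta(y):=\sum_{Q\in\calR',\ Q\ni y}\frac{\mu_{I_\theta}(Q)}{|Q|}.
\end{equation}
By Fact~\ref{fact:flow}, the terms (a) of a point $x$ are represented by a field $v_x$. Summing a geometric series gives $|v_x(y)|^2\lesssim\sum1/|Q|$, over the $Q\in\calR'$ that contain both $x$ and $y$. The field $V=\sum_t(v_{r_t}-v_{s_t})$, over the indices in $I_\theta$, has independent centered summands. So $\E|V(y)|^2\lesssim\mathcal E_\theta(y)$, and the norm of the terms (a) is at most $\int|V|$.

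The terms (b) or (c) attached to $Q$ have expected norm $O(\sqrt{|Q|\mu_{I_\theta}(Q)})$. This is $O(\int_{Q''}\sqrt{\mathcal E_\theta})$ when $Q''$ is $Q$ or any child of $Q$. For (c), take $Q''=Q$; these are maximal squares of $\calR_\theta$, so they are disjoint. For (b), take $Q''=Q$ if $Q$ is a tile, and otherwise a child that is not alive at time $\theta$; these too are disjoint. This proves~\eqref{eq:onestep}.

\paragraph{One class of time steps.}
Say that $\theta$ has \emph{class} $h\in\{1,\dots,\log K\}$ if $I_\theta$ consists of $K2^{-h}$ batches. Fix $h$, and let $\theta$ range over the $2^{h-1}$ times of this class. The intervals $[\theta^-,\theta^+)$ are disjoint, hence so are the sets $I_\theta$ and the families $\calR_\theta$. Each $\mu_{I_\theta}$ has density at most $\rho_h:=2^{1-h}n/\sigma$.

Fix a square $W$ and $g$ consecutive depths, starting with that of $W$. Let $\calR'_\theta$ consist of the squares of $\calR_\theta$ inside $W$ at these depths. Put $m_\theta:=\mu_{I_\theta}(\bigcup\calR'_\theta)$ and $m:=\sum_\theta m_\theta$. Let $g_\theta(y)$ be the number of terms in $\mathcal E_\theta(y)$, and let $\rho^*_\theta(y)$ be the largest term. Then $\mathcal E_\theta\le g_\theta\rho_\theta^*$ and $\sum_\theta g_\theta\le g$.

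The set $\{\rho_\theta^*>\lambda\}$ is a disjoint union of squares of $\calR'_\theta$ with average density above $\lambda$, so its area is at most $m_\theta/\lambda$. Integrating from $\lambda=\sigma n4^{-h}$ to $\rho_h$ gives
$\int\rho^*_\theta\le\sigma n4^{-h}|W|+O(h+L)\,m_\theta$.
By Cauchy--Schwarz,
\begin{equation}\label{eq:class}
\sum_\theta\int\sqrt{\mathcal E_\theta}
\le\Big(g|W|\sum_\theta\int\rho_\theta^*\Big)^{1/2}
\lesssim\sqrt g\,\Big(|W|\sqrt{\sigma n2^{-h}}+\sqrt{(h+L)|W|m}\Big).
\end{equation}

\paragraph{Classes $h>4L$.}
Take $W$ to be the root and use all $g=O(k)$ depths. A tile $A\subseteq\bigcup\calR_\theta$ has $\tau(A)<\theta^+$. At most one such $\theta$ has $\theta^-\le\tau(A)$. For the others, $I_\theta$ lies after batch $\tau(A)+1$. Hence $m\le4\rho_h+m_*$. By~\eqref{eq:class} and Lemma~\ref{lem:orders}, these classes contribute
\[
\lesssim\sqrt k\sum_{4L<h\le\log K}\Big(\sqrt{h2^{-h}n/\sigma}+\sqrt{h\sigma n}\,K^{-1/4}\Big)\lesssim\sqrt{\sigma nk}\lesssim\Gamma.
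\]

\paragraph{Classes $h\le4L$.}
It suffices to show that each such class contributes $O(L\Gamma)$. Group the depths $i_0,\dots,i_1$ by the value of $\lfloor\log q_i\rfloor$. This gives $O(L)$ bands of consecutive depths. For a band of $g$ depths starting at $i$, apply~\eqref{eq:class} to every $W$ of depth $i$, using $m\le\mu(W)$. The band contributes
\[
\lesssim\sqrt{gL}\,q_i\lesssim\sqrt L\Big(\sum_{i'\text{ in the band}}q_{i'}^2\Big)^{1/2}.
\]
By Cauchy--Schwarz, the bands together contribute $O(L\Gamma)$.

The $O(L)$ depths below $i_0$ remain. The part of $Y_\theta$ attached to $Q$ has norm $O(\ell_Q\sum_{Q'}|X_{I_\theta}(Q')|)$, where $Q'$ ranges over the children of $Q$. The event $Q\in\calR_\theta$ is independent of $X_{I_\theta}$, and it occurs for at most one $\theta$ of the class. Also $\E|X_{I_\theta}(Q')|\le\E|X(Q')|$ by Jensen's inequality. So, averaging over $z$ and using~\eqref{eq:shift}, each of these depths contributes $O(\opt_*)$.\qed

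\section{Euclidean Metrics}

We now compare the two algorithms with the optimum.

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that the servers are adversarial, the requests are independent, and one labeled sample from each request distribution is given.
\begin{enumerate}
\item For arbitrary distributions, the hub-routing algorithm is $O(\sqrt{\log n})$-competitive in every Euclidean space, and $O(\log n)$-competitive in every metric space.
\item For $\sigma$-smooth distributions on $[0,1]^d$, there is an algorithm with competitive ratio
\[
\begin{cases}
O\big(\sqrt{1+\log(1/\sigma)/d}\,\big), & d\neq2,\\
O\big(\min\{\log^2(2/\sigma),\ \sqrt{\log n}\}\big), & d=2.
\end{cases}
\]
\end{enumerate}
All constants are absolute, and the algorithms are not given $\sigma$.
\end{theorem}

\begin{theorem}\label{thm:unlabeled}
Suppose that the distributions are $\sigma$-smooth on $[0,1]^d$ with $\sigma\ge1/n$, and that the samples are unlabeled. Then RS on a shifted grid, with the samples as servers, is $O_d(L)$-competitive for $d\ne2$ and $O(\sqrt{\log n}+L)$-competitive for $d=2$.
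\end{theorem}

Both theorems use the following lower bounds on the optimum. In the Euclidean case, we define $P_j$ with $\mathcal X=\R^d$.

\begin{lemma}\label{lem:square}
In every metric space, $\sup_jP_j\lesssim\E_\eps\|X\|$. In every Euclidean space,
\[
\Big(\sum_jP_j^2\Big)^{1/2}\lesssim\E_\eps\|X\|.
\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
For $\sigma$-smooth distributions on $[0,1]^d$, we have $\opt_*\gtrsim\sqrt d\,\sigma^{1/d}n^{1-1/d}$. If $d=1$, then $\opt_*\gtrsim\sigma\sqrt n$. If $d=2$, then $\opt_*\gtrsim\Gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:hub}, recalling that $D\le\E_\eps\|X\|$. The levels with $\ell_j\le D/n$ have $\sum P_j\lesssim D$, and only $O(\log n)$ other levels have $P_j\ne0$. The first part now follows from Lemma~\ref{lem:square} and Cauchy--Schwarz.

For the second part, let $d\ne2$. We have $P_j=0$ if $\ell_j>\sqrt d$. Otherwise, cutting $[0,1]^d$ into cubes of diameter at most $45\ell_j$ shows that at most $(\sqrt d/\ell_j)^d$ of the centers in $\mathcal C$ have $w_j(c)>0$. Since $\sum_cw_j(c)\le2n$,
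\[
P_j\le\psi(\ell_j),\qquad\text{where}\quad
\psi(\ell):=\min\big\{2n\ell,\ \sqrt{2n}\,\ell\,(\sqrt d/\ell)^{d/2}\big\}.
\]
For $d=1$, the levels with $\ell_j\le\sigma^2$ have $\sum\psi(\ell_j)\lesssim\sigma\sqrt n\lesssim\opt_*$. For $d\ge3$, write $\ell=u\sqrt d\,n^{-1/d}$, so that $\psi(\ell)\le2\sqrt d\,n^{1-1/d}\min\{u,u^{-1/2}\}$. The levels with $u\notin[\sigma^{1/d},\sigma^{-2/d}]$ then contribute $O(\opt_*)$ by Lemma~\ref{lem:smooth}. In both cases only $O(1+\log(1/\sigma)/d)$ levels remain. Apply Cauchy--Schwarz and Lemma~\ref{lem:square} to them.

For $d=2$, combine the hub-routing and redirection algorithms by Lemma~\ref{lem:combine}. The ratio is $O(\sqrt{\log n})$ by the first part. If the conditions of Theorem~\ref{thm:plane} hold, it is also $O(L^2)$ by Lemma~\ref{lem:smooth}. If they fail, then $\sqrt{\log n}\lesssim L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unlabeled}]
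The term $1/n$ in Lemma~\ref{lem:rs} is $O(\opt_*)$ by Lemma~\ref{lem:smooth}. Depth $i$ contributes $O_d(\opt_*)$ by~\eqref{eq:shift}. It also contributes $O_d(\psi(2^{-i}))$, because $\E|X(Q)|\le\sqrt{2\mu(Q)}$. For $d\ne2$, the calculation above shows that all but $O(L)$ depths contribute $O_d(\opt_*)$ together.

For $d=2$, the depths in $\calI$ contribute $O(\E_z\sum_{i\in\calI}q_i)\lesssim\sqrt{\log n}\,\Gamma$. The depths with $2^{-i}\le\sqrt{\sigma/n}$ contribute $O(\sqrt{\sigma n})\lesssim\opt_*$. Only $O(L)$ others remain.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:square}}

Fix the pairs. It suffices to treat a finite set of levels, not all with $P_j=0$. We first consider $\R^d$. For each level $j$, fix a set $\mathcal C$ attaining $P_j$. Each $c\in\mathcal C$ gives a \emph{ball} $B$ of level $j$, with center $c$ and radius $4\ell_j$. Let $T_B$ be the set of pairs counted by $w_j(c)$. Each such pair has one endpoint within $2\ell_j$ of $c$ and the other outside $B$. Balls of the same level are disjoint, and a pair belongs to at most two sets $T_B$ of each level.

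\paragraph{Reducing overlaps.}
Process the balls $B$ from the highest level down. Whenever a ball $B'$ that is $s\ge1$ levels lower has $|T_B\cap T_{B'}|>2^{-s}|T_B|$, delete these common pairs from $T_{B'}$. Afterwards,
\begin{equation}\label{eq:overlap}
|T_B\cap T_{B'}|\le2^{-s}|T_B|
\end{equation}
for all such $B,B'$. For given $B$ and $s$, the deletions lower $\sum_{B'}\sqrt{|T_{B'}|}$ by at most
\[
\sum_{B'}\frac{|T_B\cap T_{B'}|}{\sqrt{2^{-s}|T_B|}}\le2\cdot2^{s/2}\sqrt{|T_B|}.
\]
So the new values $P'_j:=\ell_j\sum_{B\text{ of level }j}\sqrt{|T_B|}$ satisfy $P'_j\ge P_j-2\sum_{s\ge1}(\sqrt2/100)^sP_{j+s}$. Hence $\|P'\|_2\ge\|P\|_2/2$. Put $\gamma_j:=P'_j/\|P'\|_2$, and discard the balls with $T_B=\emptyset$.

\paragraph{A random test function.}
For $t\in T_B$, let $\eta_{B,t}=1$ if $a_t\in B$, and $\eta_{B,t}=-1$ otherwise. Let $g_B$ be
\[
\frac1{3\sqrt{|T_B|}}\sum_{t\in T_B}\eta_{B,t}\,\eps_t
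\]
clipped to $[-1,1]$. Fix a smooth $\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$. With $c_B$ the center of $B$, define
\[
f_j(x):=\gamma_j\ell_j\sum_{B\text{ of level }j}g_B\,\varphi\big(\dist(x,c_B)/\ell_j\big),
\qquad f:=\sum_jf_j.
\]
We have $|f_j|\le\ell_j$, and the Hessian of $f_j$ has operator norm $O(1/\ell_j)$, in every dimension. Let $G(x):=\max_i|\sum_{j\ge i}\nabla f_j(x)|$. If $\ell_{i-1}\le|y-x|<\ell_i$, use Taylor's theorem for the levels $j\ge i$ and the bound $|f_j|\le\ell_j$ for the others. This gives
\begin{equation}\label{eq:pointlip}
|f(y)-f(x)|\le\big(G(x)+O(1)\big)\,|y-x|\qquad\text{for all }y.
\end{equation}

We claim that $\E_\eps G(x)\lesssim1$ for each fixed $x$. At most one ball of level $j$ contains $x$. Write $T_j$ and $g_j$ for its set and coefficient, or $\emptyset$ and $0$ if there is none. Then $\nabla f_j(x)=\gamma_jg_jv_j$ for a fixed vector $v_j$ with $|v_j|\lesssim1$.

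Assign each pair in $\bigcup_jT_j$ to the lowest level $j$ whose set contains it. Let $\calF_i$ be generated by the signs of the pairs assigned to levels at least $i$. The variable $g_j$ is symmetric and independent of $\calF_{j+1}$. Therefore
\[
g_j=\sum_{s\ge0}\xi_{j,s},\qquad
\xi_{j,s}:=\E_\eps[g_j\mid\calF_{j-s}]-\E_\eps[g_j\mid\calF_{j-s+1}].
\]
Clipping is $1$-Lipschitz, so $\E_\eps\xi_{j,s}^2\le|T_j\cap T_{j-s}|/|T_j|\le2^{-s}$ by~\eqref{eq:overlap}. For fixed $s$, the $\xi_{j,s}$ are martingale differences as $j$ decreases. Doob's inequality and $\sum_j\gamma_j^2=1$ give
\[
\E_\eps\max_i\Big|\sum_{j\ge i}\gamma_j\xi_{j,s}v_j\Big|\lesssim2^{-s/2}.
\]
Summing over $s$ proves the claim.

\paragraph{Truncation.}
For a large constant $\lambda$, let $\tilde f(x):=\inf_y\big(f(y)+\lambda|x-y|\big)$. This function is $\lambda$-Lipschitz. By~\eqref{eq:pointlip} and Markov's inequality, $\Pr[\tilde f(x)\ne f(x)]\lesssim1/\lambda$ for each fixed $x$.

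Let $\partial_t$ denote the value at $\eps_t=1$ minus the value at $\eps_t=-1$. Then
\[
\lambda\,\E_\eps\|X\|\ge\E_\eps\int\tilde f\,dX=\frac12\sum_t\E_\eps\big[\partial_t\tilde f(a_t)-\partial_t\tilde f(b_t)\big].
\]
For $t\in T_B$, we have $0\le\eta_{B,t}\partial_tg_B\le|T_B|^{-1/2}$. By Chebyshev's inequality, with probability at least $3/4$ neither value of $\eps_t$ causes clipping. So $\E_\eps[\eta_{B,t}\partial_tg_B]\ge\frac12|T_B|^{-1/2}$. Define
\[
A_t:=\sum_j\ \sum_{B\text{ of level }j:\ t\in T_B}\gamma_j\ell_j|T_B|^{-1/2}.
\]
Then $\E_\eps[\partial_tf(a_t)-\partial_tf(b_t)]\ge A_t/2$ and $\sup|\partial_tf|\le A_t$. The map $f\mapsto\tilde f$ does not increase uniform distances, so $\sup|\partial_t\tilde f|\le A_t$ as well. Except with probability $O(1/\lambda)$, the functions $f$ and $\tilde f$ agree at $a_t$ and $b_t$ for both values of $\eps_t$. Thus, for $\lambda$ large enough,
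\[
\E_\eps\big[\partial_t\tilde f(a_t)-\partial_t\tilde f(b_t)\big]\ge A_t/2-O(A_t/\lambda)\ge A_t/4.
\]
Since $\sum_tA_t=\sum_j\gamma_jP'_j=\|P'\|_2$, the Euclidean bound follows.

In a general metric space, use a single level $j$ with $\gamma_j=1$. The balls are well separated, so $f=f_j$ is already $O(1)$-Lipschitz. The same calculation with $\tilde f=f$ gives $P_j\lesssim\E_\eps\|X\|$.\qed

\subsection{Proof of Lemma~\ref{lem:smooth}}

The first bound is the usual nearest-neighbor estimate. A Euclidean ball of radius $\rho$ has volume at most $(5\rho/\sqrt d)^d$. So with probability at least $1/2$, a given request has no server within distance $\sqrt d\,(\sigma/n)^{1/d}/10$.

For $d=1$, choose $j$ with $\sigma/4000<\ell_j\le\sigma/40$. Each pair is long at level $j$ with probability at least $1/2$. Cover $[0,1]$ by intervals of length $\ell_j$, and split their midpoints into $O(1)$ sets that are $50\ell_j$-separated. If $N$ pairs are long, this gives $P_j\gtrsim\ell_j\sqrt N\ge\ell_jN/\sqrt n$. Hence $\opt_*\gtrsim\E P_j\gtrsim\sigma\sqrt n$ by Lemma~\ref{lem:square}.

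For $d=2$, fix $z$ and $i\in\calI$, and choose $j$ with $2^{-i}\le\ell_j<100\cdot2^{-i}$. For a square $Q$ of depth $i$, let $N_Q$ count the pairs that are long at level $j$ and have $s_t\in Q$. Given $s_t$, the pair is short with probability at most $\pi(10\ell_j)^2/\sigma\le1/2$. So $N_Q$ is a sum of independent Bernoulli variables with mean at least $\mu(Q)/2$. If $\mu(Q)\ge1$, H\"older's inequality gives
\[
\E\sqrt{N_Q}\ge(\E N_Q)^{3/2}(\E N_Q^2)^{-1/2}\gtrsim\sqrt{\mu(Q)}.
\]
The squares with $\mu(Q)<1$ contribute at most $4\cdot2^i\le\sqrt{\sigma n}/2\le q_i/2$ to $q_i$. Splitting the centers of the squares into $O(1)$ separated sets, we obtain $q_i\lesssim\E P_j$. Each $j$ is chosen for $O(1)$ depths $i$. By Jensen's inequality and Lemma~\ref{lem:square},
\[
\Big(\sum_{i\in\calI}q_i^2\Big)^{1/2}\lesssim\E\Big(\sum_jP_j^2\Big)^{1/2}\lesssim\opt_*.\tag*{\qed}
\]

\section{Lower Bounds on the Competitive Ratio}\label{sec:hard}

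In this section the servers are again fixed.

\begin{theorem}\label{thm:hard-known}
For every $d$ and $\sigma$, there is a $\sigma$-smooth instance on $[0,1]^d$ on which every algorithm has ratio $\Omega(\sqrt{1+\log(1/\sigma)/d})$, even if it knows $\D$. For $n=2^p-1$, there is an instance with independent requests on the line on which every such algorithm has ratio $\Omega(\sqrt{\log n})$.
\end{theorem}
\begin{proof}
The second statement is the construction of~\cite{PS23}, which we recall. Let $N=2^p$ and place servers at $1,\dots,N-1$. In round $j=1,\dots,p$, split $[0,N]$ into intervals of length $2^j$ and draw one uniform request from each.

Fewer than $2N/2^j$ servers are free when round $j$ starts. A uniform point of $[0,N]$ is at expected distance at least $N/(4M)$ from any set of $M$ points. So each round costs at least $N/8$, and the algorithm pays at least $pN/8$. The number of requests in $[0,x]$ has variance at most $p/4$, and its mean is within $1$ of the number of servers there. Integrating over $x$ bounds the optimum by $N(\sqrt p/2+1)$.

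For the first statement, take $p=\lfloor\log(1/\sigma)/d\rfloor-1$. We may assume that $p$ is large, since every ratio is at least $1$. Map $x$ to $\frac x{2N}(1,\dots,1)$, and add to each request an independent uniform vector from $[0,\frac1{2N}]^d$. The densities are at most $(2N)^d\le1/\sigma$. Each request moves by at most the spacing of the servers, so both bounds change by at most $N$ in the original units.
\end{proof}

\begin{theorem}\label{thm:hard-unlabeled}
With unlabeled samples, every algorithm has competitive ratio $\Omega(\sqrt{\log n})$ for $\frac1{256}$-smooth distributions on $[0,1]^2$.
\end{theorem}
\begin{proof}
Let $n$ be large, $p:=\lfloor\frac18\log n\rfloor$, $a:=\lfloor\sqrt n/160\rfloor$, and $\lambda_j:=4^{j-p}$. The sequence ends with rounds $j=1,\dots,p$, where round $j$ has $a/\lambda_j$ requests. The earlier \emph{bulk} requests, of which there are at least $n/2$, follow the uniform distribution $U$.

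For round $j$, cut the unit square into \emph{cells} of side $\lambda_j$, and each cell into $16\times16$ \emph{patches}. In every cell, choose one patch uniformly and independently. The requests of round $j$ are uniform on the union of the chosen patches. We show that, on average over these hidden choices, the optimum is $O(\sqrt{n\log n})$ and the algorithm pays $\Omega(\sqrt n\log n)$. Some fixed choice then proves the theorem.

\emph{The optimum.} Any $n$ independent points $R$ in the unit square, with mean measure $\mu$, satisfy $\E\|R-\mu\|\lesssim\sqrt{n\log n}$. To see this, spread each point over its dyadic square of side about $n^{-1/2}$, and add the fields of Fact~\ref{fact:flow} along its ancestors. The field of each point has squared $L^2$ norm $O(\log n)$, and the centered fields are orthogonal. In particular, we can fix $S$ with $\|S-nU\|\lesssim\sqrt{n\log n}$.

It remains to bound $\|\mu-nU\|$. This measure is the sum of $a\lambda_j(U_{\rm patch}-U_{\rm cell})$ over all rounds and cells. Each term has mean zero, so by Fact~\ref{fact:flow} it is represented by a centered field of magnitude $O(a)$ on its cell. These fields are independent, and every point lies in $p$ cells. Hence $\E\|\mu-nU\|\lesssim a\sqrt p$.

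\emph{The choices stay hidden.} Fix a round, write $\lambda=\lambda_j$, and fix two patches $\kappa,\kappa'$ of one cell. Compare the algorithm's view before this round under the choices $\kappa$ and $\kappa'$. Let $m$ count the samples of this round in the cell, and let $N$ count the bulk samples in $\kappa\cup\kappa'$. Condition on $m$, $N$, all other samples and choices, the earlier requests, and the algorithm's coins. These data have the same law in both cases.

The remaining unlabeled points are uniform within their patches. The number of them in $\kappa$ is $\mathrm{Bin}(N,\frac12)+m$ in one case and $\mathrm{Bin}(N,\frac12)$ in the other. These laws are within total variation distance $m/\sqrt{N+1}$. The variables $m$ and $N$ are independent binomials with $\E m=a\lambda$ and $\E\frac1{N+1}\le\frac1{\E N}\le\frac{256}{n\lambda^2}$. So the two views are within total variation distance $16a/\sqrt n\le1/10$.

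\emph{The cost of a round.} Call a patch \emph{covered} if, when the round starts, at least $a\lambda/2$ free servers are at $\ell_\infty$ distance less than $\lambda/32$ from it. There are at most $\frac43a/\lambda$ free servers, and each is this close to at most four patches. So at most $11\lambda^{-2}$ of the $256\lambda^{-2}$ patches are covered. The covered patches are determined by the view. Averaged over the cells, the chosen patch is therefore covered with probability at most $\frac{11}{256}+\frac1{10}<\frac12$.

An uncovered chosen patch receives $a\lambda$ requests in expectation, and all but $a\lambda/2$ of its requests pay at least $\lambda/32$. So the round costs at least $\frac12\lambda^{-2}\cdot\frac{a\lambda}2\cdot\frac\lambda{32}=\frac a{128}$. The $p$ rounds together cost $\Omega(\sqrt n\log n)$.
\end{proof}

\section{Discussion and Future Directions}

One labeled sample per request gives a constant ratio for smooth requests in every dimension, and the optimal ratio for arbitrary independent requests in Euclidean space. We leave two questions open.

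The first is whether the square-sum bound of Lemma~\ref{lem:square} holds in every metric space. Our proof uses smooth bump functions and orthogonality of gradients. Since Theorem~\ref{thm:hub} needs no geometry, a positive answer would give the optimal ratio $\Theta(\sqrt{\log n})$ in general. The second is the exact dependence on $\sigma$ in the plane, which we have only placed between $\sqrt{\log(2/\sigma)}$ and $\log^2(2/\sigma)$.

\end{document}
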